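\documentclass[final,3p]{elsarticle}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\journal{}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\CQ}{\mathcal{Q}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\sy}{\mathsf{y}}
\newcommand{\se}{\mathsf{e}}
\newcommand{\sm}{\mathsf{m}}
\newcommand{\hS}{\hat{S}}
\newcommand{\hT}{\hat{T}}
\newcommand{\oT}{\overline{T}}
\newcommand{\ola}{\overleftarrow}
\newcommand{\ep}{\varepsilon}
\newcommand{\rto}{\nrightarrow}
\newcommand{\QSet}{\mathbf{Set}/\CQ_0}
\newcommand{\QRel}{\CQ\text{-}\mathbf{Rel}}
\newcommand{\QCat}{\CQ\text{-}\mathbf{Cat}}
\newcommand{\QDist}{\CQ\text{-}\mathbf{Dist}}
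\newcommand{\Ext}{\mathsf{Ext}}
\newcommand{\ExtMnd}{\mathsf{ExtMnd}(\QSet)}
\newcommand{\ffYMnd}{\mathsf{ffYMnd}(\QCat)}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\begin{frontmatter}

\title{Cospans and the discrete coreflection of monads on $\mathcal{Q}\text{-}\mathbf{Cat}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lai and Tholen proved that, for a small quantaloid $\CQ$, the monads on $\mathbf{Set}/\mathrm{ob}\,\CQ$ with a lax extension to $\QRel$ form a full coreflective subcategory of those $2$-monads on $\QCat$ which keep all Yoneda functors fully faithful. We give a short, self-contained proof that needs no distributors. It rests on one lemma: a $2$-functor of this kind respects inequalities between the $\CQ$-relations presented by cospans. The lemma yields the coreflection for functors. The statement for monads then follows formally, because the embedding preserves composition of functors.
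\end{abstract}

\begin{keyword}
quantaloid \sep $\CQ$-category \sep cospan \sep lax extension \sep $2$-monad \sep coreflection

MSC[2020]: 18D20 \sep 18C15 \sep 18A40
\end{keyword}

\end{frontmatter}

\section{Introduction}

Barr \cite{Barr} extended a $\mathbf{Set}$-functor to relations by presenting a relation as a span and applying the functor to both legs. For relations with values in a quantaloid $\CQ$ one may use cospans instead. Every $\CQ$-relation $r:X\rto Y$ has the form $r(x,y)=C(fx,gy)$, for maps $f$ and $g$ into some $\CQ$-category $C$. Given a $2$-functor $\CT$ on $\QCat$, it is then natural to put
\[
\oT r(\mathfrak{x},\mathfrak{y})=\CT C\big(\CT f(\mathfrak{x}),\CT g(\mathfrak{y})\big). \tag{$*$}
\]
Two choices of the cospan are in use, both introduced for distributors over a commutative quantale. Worrell \cite{Worrell} took the collage and recognized the role of the preservation of fully faithful functors; see also the account in \cite{BKPV}. Akhvlediani, Clementino and Tholen \cite{ACT} took the presheaf category of $X$, and their formula was carried over to quantaloids in \cite{Stubbe2010,LST}.

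In the other direction, Tholen \cite{Tholen2009} showed that a laxly extended $\mathbf{Set}$-monad lifts to enriched categories. Lai and Tholen \cite[Theorem 4.6]{LT} proved that the two processes are adjoint: lifting embeds the laxly extended monads on $\QSet$ fully and coreflectively into the $2$-monads on $\QCat$ that keep all Yoneda functors fully faithful. Their argument passes through lax extensions to the quantaloid $\QDist$ of distributors, and it quotes from \cite{ACT,Stubbe2010} the fact that the presheaf formula gives such an extension. The oplaxness of unit and multiplication is checked for each of three constructions, after which the counit and the triangular identities are verified. More recently, for a commutative quantale, Goncharov, Hofmann, Nora, Schr\"oder and Wild \cite{GHNSW} characterized the lifted \emph{functors} that come from lax extensions as the locally monotone ones preserving fully faithful functors. They work with predicate liftings and a representation theorem for lax extensions.

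In this paper we prove the theorem of Lai and Tholen in its full generality, with their coreflector and their counit, by a shorter route. It differs from theirs in two respects.

First, we do not choose a cospan. A four-step inequality shows that the right-hand side of $(*)$ depends only on $r$, and does so monotonically (Lemma \ref{compare}). Each later verification may therefore use the cospan for which it is immediate. The lax extension axioms and the universal property take a few lines each, and $\QDist$ is not needed.

Second, we treat functors before monads. Since the embedding preserves composition of functors, a coreflection of the functor part of a monad inherits the monad structure. This is a standard argument, a case of Kelly's doctrinal adjunction \cite{Kelly}, and we write it out. It makes all oplaxness computations for unit and multiplication unnecessary.

After fixing notation in Section 2, we recall the lifting in Section 3, construct the coreflection for functors in Section 4, and deduce the result for monads in Section 5 (Theorem \ref{main}). Apart from the Yoneda lemma, nothing is quoted without proof. The Hausdorff monads of \cite[Section 5]{LT} are a separate topic and are not treated here.

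\section{Quantaloid-enriched categories and their cospans}

We follow the conventions of \cite{LT}. Let $\CQ$ be a small quantaloid, that is, a small category whose hom-sets are complete lattices and whose composition preserves suprema in each variable. Let $\CQ_0$ be its set of objects. \emph{Sets} and \emph{maps} always mean objects and morphisms of $\QSet$, so every element $x$ has a type $|x|\in\CQ_0$.

A \emph{$\CQ$-relation} $r:X\rto Y$ is a family of morphisms $r(x,y):|x|\to|y|$ in $\CQ$. With the pointwise order and the composition
\[(s\circ r)(x,z)=\bigvee_{y}s(y,z)\circ r(x,y),\]
these form the quantaloid $\QRel$, whose identities are denoted by $1^\circ$. For maps $f:X'\to X$ and $g:Y'\to Y$ we write $r(f,g)$ for the $\CQ$-relation $(x,y)\mapsto r(fx,gy)$. The graph and cograph of $f$ are $f_\circ=1^\circ(f,1)$ and $f^\circ=1^\circ(1,f)$. Directly from the definitions,
\begin{equation}\label{shunt}
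r(f,g)=g^\circ\circ r\circ f_\circ\qquad\text{and}\qquad s\leq r(f,g)\iff g_\circ\circ s\circ f^\circ\leq r.
\end{equation}

A \emph{$\CQ$-category} $C$ is a set $oC$ with a $\CQ$-relation $a$ on it such that $1^\circ\leq a$ and $a\circ a\leq a$. We write $C(c,c')$ for $a(c,c')$ and $C(f,g)$ for $a(f,g)$, so that $a=C(1,1)$. For maps $f,g:oC\to oD$, the conditions
\begin{equation}\label{three}
C(1,1)\leq D(f,f),\qquad C(1,1)=D(f,f),\qquad 1^\circ\leq D(f,g)
\end{equation}
say, respectively, that $f$ is a \emph{$\CQ$-functor}, that $f$ is \emph{fully faithful}, and that $f\leq g$. This defines the $2$-category $\QCat$. A $2$-functor on it is a functor that preserves $\leq$, and every natural transformation between $2$-functors is $2$-natural. For maps into $C$ one has
\begin{equation}\label{trans}
C(g,h)\circ C(f,g)\leq C(f,h),
\end{equation}
and consequently $C(f,g)\leq C(f',g')$ whenever $f'\leq f$ and $g\leq g'$.

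The functor $o$ has the left adjoint $d:X\mapsto(X,1^\circ)$. The counit $\ep_C:doC\to C$ is the identity as a map. We regard a set $X$ as the $\CQ$-category $dX$, and so a map $X\to oC$ as a $\CQ$-functor $X\to C$. A \emph{cospan} $X\xrightarrow{f}C\xleftarrow{g}Y$ of $\CQ$-functors \emph{presents} the $\CQ$-relation $C(f,g)$.

A \emph{presheaf} of type $q$ on a $\CQ$-category $D$ is a family $\sigma(z):|z|\to q$ $(z\in oD)$ with $\sigma(z')\circ D(z,z')\leq\sigma(z)$. The presheaves form a $\CQ$-category $\CP D$, whose homs are determined by
\begin{equation}\label{hom}
\alpha\leq\CP D(\sigma,\tau)\iff\forall z:\ \alpha\circ\sigma(z)\leq\tau(z).
\end{equation}
In particular, presheaves of the same type are ordered pointwise. The Yoneda functor $\sy=\sy_D:D\to\CP D$, $z\mapsto D(-,z)$, satisfies $\CP D(\sy z,\sigma)=\sigma(z)$ by the Yoneda lemma (see \cite{Stubbe2005}). Hence it is fully faithful, and every $\CQ$-relation $r:X\rto Y$ is presented by a cospan:
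\begin{equation}\label{present}
r=\CP X(\sy,\ola{r}),\qquad\text{where}\quad \ola{r}:Y\to\CP X,\quad y\mapsto r(-,y).
\end{equation}

\section{From laxly extended functors on $\QSet$ to $2$-functors on $\QCat$}

A \emph{lax extension} of an endofunctor $T$ of $\QSet$ assigns to each $r:X\rto Y$, monotonically, a $\CQ$-relation $\hT r:TX\rto TY$, such that
\begin{equation}\label{lax}
\hT s\circ\hT r\leq\hT(s\circ r),\qquad (Tf)_\circ\leq\hT(f_\circ),\qquad (Tf)^\circ\leq\hT(f^\circ).
\end{equation}
Taking $f=1$ gives $1^\circ\leq\hT1^\circ$. A \emph{morphism} $\lambda:(S,\hS)\to(T,\hT)$ is a natural transformation $\lambda:S\to T$ which is oplax, that is,
\[\hS r\leq(\hT r)(\lambda_X,\lambda_Y)\qquad\text{for all }r:X\rto Y.\]
We obtain a metacategory $\Ext$. Its objects can be composed: applying (\ref{lax}) twice shows that $\hS\hT$ is a lax extension of $ST$.

The following identity is well known \cite{HST}.

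\begin{lem}\label{whisker}
Every lax extension satisfies $\hT(r(f,g))=(\hT r)(Tf,Tg)$.
\end{lem}

\begin{proof}
Put $s=r(f,g)$. By (\ref{lax}) and (\ref{shunt}),
\[(Tg)^\circ\circ\hT r\circ(Tf)_\circ\leq\hT s\qquad\text{and}\qquad
(Tg)_\circ\circ\hT s\circ(Tf)^\circ\leq\hT(g_\circ\circ s\circ f^\circ)\leq\hT r.\]
By (\ref{shunt}) again, these are the two required inequalities.
\end{proof}

Following \cite{Tholen2009,LT}, we define $\Delta(T,\hT)=\CT$, and $\Delta$ on morphisms, by
\[\CT C=\big(ToC,\ \hT(C(1,1))\big),\qquad \CT f=Tf,\qquad(\Delta\lambda)_C=\lambda_{oC}.\]
By (\ref{lax}), $\CT C$ is a $\CQ$-category. Lemma \ref{whisker} gives, for every cospan,
\begin{equation}\label{lift}
\hT(C(f,g))=\CT C(\CT f,\CT g).
\end{equation}

\begin{prop}\label{Delta}
$\Delta$ is a functor from $\Ext$ to the metacategory of $2$-functors on $\QCat$ and natural transformations. Each $\Delta(T,\hT)$ preserves full fidelity. Moreover, $\Delta(1,1)=1$ and $\Delta(ST,\hS\hT)=\Delta(S,\hS)\,\Delta(T,\hT)$.
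\end{prop}

\begin{proof}
Applying $\hT$ to the three conditions (\ref{three}) and using (\ref{lift}), we see that $\CT$ preserves $\CQ$-functors, full fidelity and order. Oplaxness of $\lambda$ at $r=C(1,1)$ says that $\lambda_{oC}$ is a $\CQ$-functor. The last two equations hold by definition.
\end{proof}

\section{The discrete coreflection of a $2$-functor on $\QCat$}

Throughout this section, $\CT$ is a $2$-functor on $\QCat$ such that $\CT\sy_D$ is fully faithful for every $\CQ$-category $D$. We wish to read (\ref{lift}) as the definition of a lax extension. The next lemma allows this, and it is the only place where the hypothesis on $\CT$ enters. The $\CQ$-functor $n$ in its proof is the familiar left Kan extension of $\sy h$ along $f$.

\begin{lem}\label{compare}
For cospans $X\xrightarrow{f}C\xleftarrow{g}Y$ and $X\xrightarrow{h}D\xleftarrow{k}Y$,
\[C(f,g)\leq D(h,k)\quad\Longrightarrow\quad\CT C(\CT f,\CT g)\leq\CT D(\CT h,\CT k).\]
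\end{lem}

\begin{proof}
Define $n:C\to\CP D$ by
\[(nc)(z)=\bigvee_{x}C(fx,c)\circ D(z,hx).\]
Transitivity in $D$ makes $nc$ a presheaf of type $|c|$. Transitivity in $C$ gives $C(c,c')\circ(nc)(z)\leq(nc')(z)$, so $n$ is a $\CQ$-functor by (\ref{hom}). We have $\sy h\leq nf$ because $1_{|x|}\leq C(fx,fx)$. We have $ng\leq\sy k$ because
\[C(fx,gy)\circ D(z,hx)\leq D(hx,ky)\circ D(z,hx)\leq D(z,ky).\]
Since $\CT n$ is a $\CQ$-functor, $\CT$ preserves order, and $\CT\sy$ is fully faithful, we conclude that
\[\CT C(\CT f,\CT g)\leq\CT\CP D\big(\CT(nf),\CT(ng)\big)\leq\CT\CP D\big(\CT(\sy h),\CT(\sy k)\big)=\CT D(\CT h,\CT k).\qedhere\]
\end{proof}

Let $T=o\CT d$. By (\ref{present}) and Lemma \ref{compare}, the formula
\begin{equation}\label{bar}
\oT(C(f,g))=\CT C(\CT f,\CT g)
\end{equation}
assigns to every $\CQ$-relation $r:X\rto Y$ a well-defined $\CQ$-relation $\oT r:TX\rto TY$, and this assignment is monotone.

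\begin{prop}\label{Gamma}
$\oT$ is a lax extension of $T$.
\end{prop}

\begin{proof}
For a map $f:X\to Y$ we have $f_\circ=Y(f,1)$. Hence $\oT(f_\circ)=\CT Y(Tf,1)\geq1^\circ(Tf,1)=(Tf)_\circ$, and the same argument applies to $f^\circ=Y(1,f)$.

For $r:X\rto Y$ and $s:Y\rto Z$, put $t=s\circ r$ and $C=\CP X$. Then $s\leq C(\ola{r},\ola{t})$ by (\ref{hom}). Therefore, by (\ref{present}) and (\ref{trans}),
\[\oT s\circ\oT r\leq\CT C(\CT\ola{r},\CT\ola{t})\circ\CT C(\CT\sy,\CT\ola{r})\leq\CT C(\CT\sy,\CT\ola{t})=\oT t.\qedhere\]
\end{proof}

We write $\Gamma\CT=(T,\oT)$, and we let $\iota_C:ToC\to o\CT C$ be the map underlying $\CT\ep_C$. It is natural in $C$, as $\ep_C$ is, and it is the identity map when $C$ is a set. By (\ref{bar}) for the cospan $(\ep_C,\ep_C)$, we have $\oT(C(1,1))=\CT C(\iota_C,\iota_C)$. So the $\iota_C$ are $\CQ$-functors and form a natural transformation
\[\iota:\Delta\Gamma\CT\to\CT.\]

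\begin{prop}\label{universal}
For every $(S,\hS)$ in $\Ext$ and every natural transformation $\kappa:\Delta(S,\hS)\to\CT$, there is exactly one morphism $\lambda:(S,\hS)\to\Gamma\CT$ with $\kappa=\iota\cdot\Delta\lambda$.
\end{prop}

\begin{proof}
Put $\CS=\Delta(S,\hS)$. Evaluation at a set $X$ forces $\lambda_X=\kappa_X$, and this defines a natural transformation $S\to T$. Since $\CS\ep_C$ is the identity as a map, naturality of $\kappa$ at $\ep_C$ gives $\kappa_C=\iota_C\cdot\lambda_{oC}$. Finally, let $r=C(f,g):X\rto Y$. Since $\kappa_C$ is a $\CQ$-functor and $\kappa$ is natural, (\ref{lift}) and (\ref{bar}) give
\begin{equation}\label{oplax}
\hS r=\CS C(\CS f,\CS g)\leq\CT C(\kappa_C\cdot\CS f,\ \kappa_C\cdot\CS g)=\CT C(\CT f\cdot\lambda_X,\ \CT g\cdot\lambda_Y)=(\oT r)(\lambda_X,\lambda_Y).
\end{equation}
Thus $\lambda$ is oplax.
\end{proof}

By Proposition \ref{Delta}, all of this applies to $\CT=\Delta(T,\hT)$. In that case $\Gamma\CT=(T,\hT)$, by comparison of (\ref{lift}) with (\ref{bar}), and $\iota=1$. So $\Delta$ is injective on objects and, by Proposition \ref{universal}, full and faithful.

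\section{The discrete coreflection of a $2$-monad on $\QCat$}

An object of $\ExtMnd$ is a monad $(T,m,e)$ on $\QSet$ with a lax extension $\hT$ of $T$ for which
\begin{equation}\label{monad}
e:(1,1)\to(T,\hT)\qquad\text{and}\qquad m:(TT,\hT\hT)\to(T,\hT)
\end{equation}
are morphisms of $\Ext$. Its morphisms are the oplax monad morphisms. The metacategory $\ffYMnd$ consists of the $2$-monads $(\CT,\sm,\se)$ on $\QCat$ for which every $\CT\sy_D$ is fully faithful, with all monad morphisms between them.

\begin{thm}[Lai--Tholen]\label{main}
For every small quantaloid $\CQ$, the assignment
\[(T,m,e,\hT)\mapsto(\Delta(T,\hT),\Delta m,\Delta e)\]
is a full coreflective embedding of $\ExtMnd$ into $\ffYMnd$. The coreflection of $(\CT,\sm,\se)$ has counit $\iota$ and is given by
\[T=o\CT d,\qquad m_X=o(\sm_X\cdot\CT\ep_{\CT X}),\qquad e_X=o\se_X,\qquad\oT r=\CT\CP X(\CT\sy,\CT\ola{r}).\]
\end{thm}

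\begin{proof}
Call a $2$-functor \emph{induced} if it lies in the image of $\Delta$. By Proposition \ref{Delta}, all powers of an induced $2$-functor are induced, including the identity.

\emph{The embedding.} Since $\Delta$ is full and faithful and preserves composites, the natural transformations $1\to\Delta(T,\hT)$ and $\Delta(T,\hT)^2\to\Delta(T,\hT)$ are precisely the images of the morphisms (\ref{monad}). The monad laws for $\Delta m,\Delta e$ and those for $m,e$ are the same equations between maps, and so are the laws for monad morphisms. Hence $\Delta$ identifies $\ExtMnd$ with the full subcategory of $2$-monads whose functor is induced. By Proposition \ref{Delta}, this subcategory lies in $\ffYMnd$.

\emph{The coreflection.} Let $(\CT,\sm,\se)$ be in $\ffYMnd$, put $\CL=\Delta\Gamma\CT$, and write $\iota^j:\CL^j\to\CT^j$ for the horizontal powers of $\iota$. By Proposition \ref{universal} and the fullness of $\Delta$, every natural transformation from an induced $2$-functor to $\CT$ factors uniquely through $\iota$. So there are unique $\se':1\to\CL$ and $\sm':\CL^2\to\CL$ with
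\begin{equation}\label{transfer}
\iota\cdot\se'=\se,\qquad\iota\cdot\sm'=\sm\cdot\iota^2.
\end{equation}
By uniqueness, the monad laws for $(\CL,\sm',\se')$ may be tested after composition with $\iota$, where they follow from those of $\CT$:
\begin{gather*}
\iota\cdot\sm'\cdot\sm'\CL=\sm\cdot\sm\CT\cdot\iota^3=\sm\cdot\CT\sm\cdot\iota^3=\iota\cdot\sm'\cdot\CL\sm',\\
\iota\cdot\sm'\cdot\se'\CL=\sm\cdot\se\CT\cdot\iota=\iota=\sm\cdot\CT\se\cdot\iota=\iota\cdot\sm'\cdot\CL\se'.
\end{gather*}
By (\ref{transfer}), $\iota$ is a monad morphism.

Now let $\kappa$ be a monad morphism to $(\CT,\sm,\se)$ from a $2$-monad $(\CS,\mathsf{n},\mathsf{d})$ with $\CS$ induced, and let $\kappa=\iota\cdot\mu$ be its unique factorization. Then
\[\iota\cdot\mu\cdot\mathsf{d}=\se=\iota\cdot\se'\qquad\text{and}\qquad
\iota\cdot\mu\cdot\mathsf{n}=\sm\cdot\iota^2\cdot\mu^2=\iota\cdot\sm'\cdot\mu^2.\]
Cancelling $\iota$ shows that $\mu$ is a monad morphism. Thus $\iota$ is a coreflection.

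The formulas for $m_X$ and $e_X$ are (\ref{transfer}) evaluated at a set $X$, where $\iota_X$ is the identity map. The formula for $\oT$ is (\ref{bar}) for the cospan (\ref{present}).
\end{proof}

\begin{rem}
In \cite{LT}, $\ffYMnd$ arises as an isomorphic copy of the metacategory of $2$-monads with a flat lax extension to $\QDist$. We have not used this description, but it follows from the same arguments.

A \emph{distributor} between $\CQ$-categories $X$ and $Y$ is a $\CQ$-relation $\varphi$ with $Y(1,1)\circ\varphi\circ X(1,1)\leq\varphi$. A $\CQ$-functor $f:X\to Y$ gives adjoint distributors $f_*=Y(f,1)\dashv f^*=Y(1,f)$. A \emph{flat lax extension} of $\CT$ is a lax $2$-functor $\hat{\CT}$ on $\QDist$ that agrees with $\CT$ on objects and sends $f_*,f^*$ to $(\CT f)_*,(\CT f)^*$.

Cospans between arbitrary $\CQ$-categories present exactly the distributors, since (\ref{present}) holds for these too, and Lemma \ref{compare} covers such cospans. So, if all $\CT\sy_D$ are fully faithful, (\ref{bar}) defines a monotone assignment on distributors. It is a lax functor by the proof of Proposition \ref{Gamma}, and it is flat by the definition of $f_*$ and $f^*$.

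Conversely, let $\hat{\CT}$ be flat. The proof of Lemma \ref{whisker}, with $f_*,f^*$ in place of $f_\circ,f^\circ$, gives $\hat{\CT}(C(f,g))=\CT C(\CT f,\CT g)$. Hence $\hat{\CT}$ is unique, and $\CT$ preserves full fidelity.

Finally, the computation (\ref{oplax}) shows that every natural transformation between flatly extended $2$-functors is oplax. Since flat extensions compose, this applies to the unit and multiplication of a monad, as well as to monad morphisms.
\end{rem}

\end{document}
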